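\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Ran}{\operatorname{Ran}}

\title{A short proof of pointwise bounds and long-time stability for noncharacteristic boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using the semigroup property of the heat kernel in place of region-by-region estimates of wave interactions, we give a short, self-contained proof of the theorem of Yarahmadian and Zumbrun that an Evans-stable noncharacteristic boundary layer of any amplitude is nonlinearly stable, with pointwise decay. We also prove their Green function bounds and their criterion for linearized stability, from one formula for the resolvent kernel and one low-frequency contour estimate. The argument needs no hypothesis on the derivative of the boundary data.
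\end{abstract}

\section{Introduction}

Suction or blowing through a porous wall produces boundary layers that are noncharacteristic: each family of signals either enters or leaves the domain. A basic model is a stationary solution
\begin{equation}\label{profile}
u=\bar u(x),\qquad \bar u(0)=u_0,\qquad \bar u(+\infty)=u_+,
\end{equation}
of the viscous conservation law
\begin{equation}\label{pde}
u_t+f(u)_x=(B(u)u_x)_x,\qquad x,t>0,\quad u\in\R^n,
\end{equation}
with Dirichlet data at $x=0$. One asks whether $\bar u$ attracts the solutions whose initial and boundary data are close to its own.

For isentropic gas dynamics this was studied by energy methods in \cite{MN}. Yarahmadian and Zumbrun \cite{YZ} reduced the question, for general strictly parabolic systems and layers of any amplitude, to a condition on the Evans function. Nguyen and Zumbrun \cite{NZ} extended their method to partial viscosity, and the related small-viscosity problem is treated in \cite{GR,MeZ}. The proof in \cite{YZ} draws on two long analyses of shock waves: the resolvent and stationary phase estimates of \cite{ZH}, and the convolution estimates of \cite{HZ}.

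Here we prove all three main results of \cite{YZ} without quoting either analysis. We take for granted only textbook facts: the stable manifold theorem, perturbation theory for matrices \cite{Kat}, the contour formula for analytic semigroups \cite{He}, and interior regularity for constant-coefficient parabolic systems \cite{Fr}.

\subsection{Equations and assumptions}
Let $A_+=df(u_+)$ and $B_+=B(u_+)$. The hypotheses are those of \cite{YZ}.

\medskip
(H0) $f$ and $B$ are of class $C^3$.

(H1) $\re\spec B>0$.

(H2) $A_+$ has real, nonzero eigenvalues $a_1<\dots<a_n$.

(H3) $\re\spec(-ikA_+-k^2B_+)\le-\theta_0k^2$ for all $k\in\R$ and some $\theta_0>0$.
\medskip

\noindent They are in force throughout. The further hypothesis of \cite{YZ}, that the profile is unique, is not used. We write $X\ls Y$ for $X\le CY$; the positive constants $c,C,\eta$ may change from line to line. We set $z^+=\max(z,0)$ and
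\[
K_\tau(z)=(\pi\tau)^{-1/2}e^{-z^2/\tau},\qquad\text{so that}\quad K_\sigma*K_\tau=K_{\sigma+\tau},\quad K_\sigma\le(\tau/\sigma)^{1/2}K_\tau\ \ (\sigma\le\tau).
\]

\subsection{Linearized stability and the Evans function}
The linearization about $\bar u$ is
\begin{equation}\label{lin}
u_t=Lu:=(Bu_x)_x-(Au)_x,\qquad u(0,t)=0,
\end{equation}
where now $B=B(\bar u)$ and $Au=df(\bar u)u-(dB(\bar u)u)\bar u_x$. Let $G(x,t;y)$ be the kernel of $e^{tL}$, and let $D$ be the Evans function, recalled in Section \ref{s:evans}. The stability condition is
\[
\text{(D)}\qquad D(\lambda)\ne0\quad\text{whenever }\re\lambda\ge0.
\]

\begin{theo}\label{t:lin}
Let $1<p\le\infty$. Then $|e^{tL}g|_{L^p}\to0$ as $t\to\infty$ for every $g\in L^1\cap L^p$ if and only if {\rm(D)} holds. In that case $|e^{tL}g|_{L^p}\ls(1+t)^{-\frac12(1-\frac1p)}|g|_{L^1\cap L^p}$.
\end{theo}

Call $(a,\kappa)$ a \emph{ray} if it is either $(a_k,1)$ for some $k$ (a direct ray), or $(a_j,a_j/a_k)$ with $a_k<0<a_j$ (a reflected ray). A signal leaving $y$ along a ray is found at $\kappa y+at$ at time $t$; for a reflected ray, $\kappa y$ is the position of an image source. Put
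\begin{equation}\label{H}
H(x,t;y)=\sum_{\text{rays }(a,\kappa)}K_{Mt}(x-\kappa y-at).
\end{equation}

\begin{theo}\label{t:green}
Assume {\rm(D)}. There are $M,\eta>0$ such that, for $\alpha,\gamma\in\{0,1\}$, $x,y\ge0$ and $t>0$,
\begin{equation}\label{Gbound}
|\partial_x^\gamma\partial_y^\alpha G(x,t;y)|\ls(t^{-1/2}+e^{-\eta x})^\gamma(t^{-1/2}+e^{-\eta y})^\alpha H(x,t;y).
\end{equation}
\end{theo}

\begin{rem}
This implies the Green function bound of \cite{YZ}. The prefactor is at most a constant times $t^{-(\alpha+\gamma)/2}+\alpha e^{-\eta y}+\gamma e^{-\eta x}$. In \cite{YZ} the reflected terms are cut off to $y\le|a_k|t$. For $y>|a_k|t$ we have $x-\kappa y-a_jt=x+|\kappa|(y+a_kt)\ge c|x-y-a_kt|$, so such a term is dominated by a direct one after $M$ is increased.

We have corrected two misprints in the arXiv version of \cite{YZ}, as is done in \cite{NZ}. There $a_k^-$ stands for $a_k$, and $t^{-\alpha/2}$ stands for $t^{-(\alpha+\gamma)/2}$. The second change weakens the bound only for $\gamma=1$ and $t<1$, where the printed version fails already for the heat kernel.
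\end{rem}

\subsection{Nonlinear stability}
Let $\chi(x,t)$ be the indicator function of $\{0\le x\le a_nt\}$. The decay profiles of \cite{HZ,YZ} are
\begin{gather*}
\theta=\sum_{a_j>0}(1+t)^{-1/2}e^{-(x-a_jt)^2/M_0t},\qquad
\psi_1=\chi\sum_{a_j>0}(1+x+t)^{-1/2}(1+|x-a_jt|)^{-1/2},\\
\psi_2=(1-\chi)(1+|x-a_nt|+t^{1/2})^{-3/2},
\end{gather*}
where $M_0$ is a large constant.

\begin{theo}\label{t:nonlin}
Assume {\rm(D)}, and let $B$ be constant. Let $g$ be measurable and $h$ continuous, with
\[
|g(x)|\le E_0(1+x)^{-3/2},\qquad |h(t)|\le E_0(1+t)^{-3/2}.
\]
If $E_0$ is small enough, then \eqref{pde} with initial data $\bar u+g$ and boundary data $u_0+h$ has a unique bounded global solution $\tilde u$, and
\begin{equation}\label{ptwise}
|\tilde u(x,t)-\bar u(x)|\le CE_0(\theta+\psi_1+\psi_2)(x,t).
\end{equation}
In particular, $|\tilde u(t)-\bar u|_{L^p}\ls E_0(1+t)^{-\frac12(1-\frac1p)}$ for $1\le p\le\infty$.
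\end{theo}

The sense in which the data are attained is specified in Lemma \ref{l:integral}. The theorem in \cite{YZ} also assumes $|h'(t)|\le E_0(1+t)^{-1}$.

\subsection{Discussion and open problems}
The main simplification is in Section \ref{s:nonlin}, where three short lemmas take over the role of the convolution estimates of \cite{HZ}. We write each source as a function smoothed by $K_{c(1+s)}$. Propagation from time $s$ to time $t$ turns this into smoothing at the scale $\sqrt{1+t}$, whatever $s$ is. The heat kernel then comes out of the time integral, and what remains is an integral along a straight line. For the algebraic part of the source it is the elementary integral \eqref{elem}. Direct and reflected rays are treated together, and neither the time interval nor the quarter-plane has to be subdivided in the interaction estimate.

In the linear part we work with the Green matrix of the first-order system in the flux variable. This gives $G$ and all its derivatives at once, with no adjoint problem or dual bases. Each low-frequency term is described by a travel time, and Lemma \ref{l:contour} inverts all of them.

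The general plan, and several ingredients, come from earlier work. The splitting of the resolvent into slow and fast modes and the choice of contour through an approximate saddle point are due to Zumbrun and Howard \cite{ZH}. Contours made of horizontal and vertical segments appear in \cite{MZ}; see \cite{ABYZ} for a recent alternative by exact steepest descent. Lemma \ref{l:conj} is the conjugation lemma of \cite{MeZ}, which refines the gap lemma of \cite{GZ,KS}; we include its proof. The quadratic forms of Section \ref{s:high} are symmetrizers in the sense of Kreiss \cite{Kr}. Pointwise iteration with Gaussian and algebraic profiles, including exact convolution of interacting Gaussians, goes back to Liu \cite{Liu}, and the integral equation \eqref{duhamel} is that of \cite{YZ}. That a contraction can replace continuous induction for semilinear problems is remarked in \cite{Z}.

For shocks, Yang and Zumbrun \cite{YaZ} avoid pointwise iteration by a different argument, whose conclusion is decay in norm rather than a bound such as \eqref{ptwise}. We have not examined whether our lemmas also shorten the pointwise analysis of shocks, where tracking the shock position creates further source terms.

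\section{The Evans function}\label{s:evans}
The profile solves $B(\bar u)\bar u'=f(\bar u)-f(u_+)$. The matrix $B_+^{-1}A_+$ is invertible by (H2). It has no eigenvalue $ik$ with $k\ne0$ real, since $-ikA_+-k^2B_+$ would then be singular, against (H3). So $u_+$ is a hyperbolic rest point, and $A-A_+$, $B-B_+$, $A'$, $B'$ are $O(e^{-\eta_0x})$ for some $\eta_0>0$.

In terms of $W=(u,v)$ with $v=Bu'-Au$, the equation $(\lambda-L)u=F$, $u(0)=0$ reads
\begin{equation}\label{ode}
W'=\bA W-\begin{pmatrix}0\\F\end{pmatrix},\quad \bB W(0)=0,\qquad
\bA(x,\lambda)=\begin{pmatrix}B^{-1}A&B^{-1}\\ \lambda I&0\end{pmatrix},\quad \bB=(I\ \ 0).
\end{equation}
Let $\bA_+(\lambda)$ be the limit of $\bA$ as $x\to\infty$.

\subsection{The conjugation lemma}
\begin{lem}\label{l:conj}
For $\lambda$ near any given $\lambda_0$ there is an invertible matrix $P(x,\lambda)$, analytic in $\lambda$, such that $|P-I|+|\partial_xP|\ls e^{-\eta x}$ and $\Phi(x)=P(x)e^{x\bA_+}$ solves $\Phi'=\bA\Phi$.
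\end{lem}

\begin{proof}
We need $P'=\mathcal LP+(\bA-\bA_+)P$, where $\mathcal LP=\bA_+P-P\bA_+$; note that $\mathcal LI=0$. Choose $\eta\in(0,\eta_0)$ so that $\mathcal L(\lambda_0)$ has no eigenvalue of real part $-\eta$. Let $\mathcal P(\lambda)$ be the spectral projection of $\mathcal L(\lambda)$ for the eigenvalues of real part less than $-\eta$. The fundamental solution $\mathcal E(z)=e^{z\mathcal L}(\mathcal P-1_{z<0})$ of $\partial_z-\mathcal L$ is analytic near $\lambda_0$, and is $O(e^{-\eta z})$ on all of $\R$. In the equation
\[
P(x)=I+\int_X^\infty\mathcal E(x-y)(\bA-\bA_+)(y)P(y)\,dy,\qquad x\ge X,
\]
the integral is at most $Ce^{-\eta x}\sup|P|$. For large $X$ this is a contraction in $L^\infty(X,\infty)$. Its fixed point is analytic in $\lambda$, solves the differential equation, and satisfies the bounds. Extend it to $[0,X]$ by the differential equation. Then $\Phi$ is invertible for large $x$, hence for all $x$.
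\end{proof}

\subsection{Definition of the Evans function}
If $\bA_+(\lambda)$ has an eigenvalue $ik$ with $k\in\R$, then $\lambda\in\spec(-ikA_+-k^2B_+)$. Thus $\re\lambda\le-\theta_0k^2$ and $|\lambda|\ls|k|+k^2$. Consequently, for a small $c_1\in(0,1)$, the matrix $\bA_+$ is hyperbolic on the connected set
\[
\Lambda=\{\re\lambda>-c_1\min(|\lambda|,|\lambda|^2)\}\supset\{\re\lambda\ge0\}\setminus\{0\}.
\]
Its stable and unstable projections $\Pi_s,\Pi_u$ are analytic there. Both have rank $n$, because the eigenvalues of $\lambda^{-1/2}\bA_+$ tend to $\pm\spec B_+^{-1/2}$ as $\lambda\to+\infty$.

\begin{lem}\label{l:modes}
Near $\lambda=0$ the projections $\Pi_s,\Pi_u$ extend analytically, and for $z\ge0$
\begin{equation}\label{split}
e^{z\bA_+}\Pi_s=\sum_{a_j>0}e^{\mu_jz}\Pi_j+e^{z\bA_+}\Pi_s^f,\qquad
e^{-z\bA_+}\Pi_u=\sum_{a_k<0}e^{-\mu_kz}\Pi_k+e^{-z\bA_+}\Pi_u^f.
\end{equation}
Every term is analytic in $\lambda$. The last (``fast'') term of each sum is $O(e^{-2\eta z})$. The (``slow'') exponents satisfy $|\mu_j|\ls|\lambda|$ and, for some $c_0,C_0>0$,
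\begin{equation}\label{phi}
\re(a_j\mu_j)\le\varphi(\lambda):=-\re\lambda+C_0(\re\lambda)^2-c_0|\lambda|^2.
\end{equation}
\end{lem}

\begin{proof}
The matrix $\bA_+(0)$ has the $n$ nonimaginary eigenvalues of $B_+^{-1}A_+$. These give the analytic projections $\Pi_s^f,\Pi_u^f$ and the fast terms. It also has the semisimple eigenvalue $0$, with projection $(u,v)\mapsto(-A_+^{-1}v,v)$. Let $\Pi_0(\lambda)$ be the analytic continuation of this group projection. Then $\bA_+\Pi_0/\lambda$ is analytic, and at $\lambda=0$ it equals $\Pi_0(\partial_\lambda\bA_+)\Pi_0$. In the coordinate $v$ on $\Ran\Pi_0(0)$ this is $-A_+^{-1}$, whose eigenvalues are real, simple and nonzero. Hence $\bA_+$ has analytic eigenvalues $\mu_j$ and rank-one projections $\Pi_j$, with
\[
a_j\mu_j=-\lambda+b_j\lambda^2+O(\lambda^3),\qquad b_j\in\R.
\]
Inverting at $\mu_j=ik$ gives $\re\lambda=-b_ja_j^2k^2+O(k^3)$, so $b_j>0$ by (H3). Since $\re\lambda^2=2(\re\lambda)^2-|\lambda|^2$, we obtain \eqref{phi}. For small $\lambda>0$, $\mu_j$ is stable exactly when $a_j>0$. This gives \eqref{split} on the connected intersection of $\Lambda$ with a small disc, and defines the extension.
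\end{proof}

The \emph{Evans function} $D(\lambda)$ is the determinant, in an analytic basis, of
\[
\mathcal D(\lambda)=\bB P(0,\lambda):\ \Ran\Pi_s(\lambda)\to\CC^n .
\]
For $\lambda\in\Lambda$, the space $P(0)\Ran\Pi_s$ consists of the initial values of the decaying solutions of $W'=\bA W$. For $\lambda=0$ it is the limit of these spaces. So the zeros of $D$ do not depend on any choices, and they are those of the function used in \cite{YZ}.

\section{Construction of the resolvent kernel}
Where $D(\lambda)\ne0$, define the \emph{reflection matrix}
\begin{equation}\label{R}
R=\mathcal D^{-1}\bB P(0)\Pi_u,\qquad\text{so that}\quad R=\Pi_sR\Pi_u,\quad \bB P(0)R=\bB P(0)\Pi_u.
\end{equation}
For $x\ne y$ put
\begin{equation}\label{calG}
\cG(x,y)=P(x)\Big[e^{(x-y)\bA_+}\big(1_{x>y}\Pi_s-1_{x<y}\Pi_u\big)+e^{x\bA_+}Re^{-y\bA_+}\Big]P(y)^{-1}.
\end{equation}
As a function of $x$, this matrix solves $W'=\bA W$ for $x\ne y$, jumps by $I$ at $x=y$, and satisfies $\bB\cG(0,y)=0$. For $\lambda\in\Lambda$ it also decays at infinity, and these four properties determine it. So the local formulas \eqref{calG} define a single analytic function of $\lambda$.

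By \eqref{ode}, the kernel of $(\lambda-L)^{-1}$ is the upper right $n\times n$ block $G_\lambda=-\cG_{12}$. Since $\cG$ has the form $\Phi(x)(\,\cdot\,)\Phi(y)^{-1}$ on each side of the diagonal,
\begin{equation}\label{der}
\partial_x^\gamma\partial_y^\alpha\cG=\bA(x)^\gamma\,\cG\,(-\bA(y))^\alpha,\qquad\alpha,\gamma\in\{0,1\},\quad x\ne y.
\end{equation}

\section{Low-frequency bounds}
\begin{prop}\label{p:low}
Let $D(0)\ne0$. There is $r>0$ such that on $|\lambda|<2r$, for $x\ne y$, $\partial_x^\gamma\partial_y^\alpha G_\lambda(x,y)$ is the sum of a uniformly bounded analytic function and a bounded number of analytic functions $F$ with
\begin{equation}\label{F}
|F(\lambda)|\ls e^{-\eta d}\,(|\lambda|+e^{-\eta x})^\gamma(|\lambda|+e^{-\eta y})^\alpha\,e^{\tau\varphi(\lambda)}.
\end{equation}
For each $F$, the numbers $\tau,d\ge0$ are independent of $\lambda$, and $|x-\kappa y-a\tau|=d$ for some ray $(a,\kappa)$.
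\end{prop}

\begin{proof}
Insert \eqref{split} in \eqref{calG}, using $R=\Pi_sR\Pi_u$. The terms with no slow factor are bounded, as are their derivatives. By \eqref{phi}, a slow factor of family $j$ over a distance $z$ is at most $e^{\varphi z/|a_j|}$ in modulus. The remaining terms are therefore as follows; in the last three rows $a_k<0<a_j$.
\[
\begin{array}{l|c|c|c}
\text{term}&\tau&d&\text{ray}\\ \hline
\text{direct, slow family }j&(x-y)/a_j&0&(a_j,1)\\
\text{reflected, slow in }x\text{ and }y&x/a_j-y/a_k&0&(a_j,a_j/a_k)\\
\text{reflected, slow in }x,\text{ fast in }y&x/a_j&y&(a_j,1)\\
\text{reflected, fast in }x,\text{ slow in }y&-y/a_k&x&(a_k,1)
\end{array}
\]
An $x$-derivative of a slow factor replaces $P$ by $P'+\mu_jP=O(e^{-\eta x}+|\lambda|)$. A factor that is fast in $x$ is $O(e^{-2\eta x})$ together with its derivative, which pays for both $e^{-\eta d}$ and $e^{-\eta x}$. The same holds in $y$.
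\end{proof}

\section{High-frequency bounds}\label{s:high}
\begin{prop}\label{p:high}
There are $\delta\in(0,c_1)$ and $R_0\ge1$ such that, if $\re\lambda\ge-\delta|\im\lambda|$ and $|\lambda|\ge R_0$, then $D(\lambda)\ne0$ and
\begin{equation}\label{high}
|\partial_x^\gamma\partial_y^\alpha G_\lambda(x,y)|\ls|\lambda|^{(\alpha+\gamma-1)/2}e^{-c|\lambda|^{1/2}|x-y|}.
\end{equation}
If {\rm(D)} holds and $r>0$ is given, then after decreasing $\delta$ the same is true on
$\Omega=\{\re\lambda\ge-\delta|\im\lambda|,\ |\lambda|\ge r\}\subset\Lambda$.
\end{prop}

\begin{proof}
Put $k=|\lambda|^{1/2}$ and $N(x)=k^{-1}\lambda^{1/2}B(x)^{-1/2}$, with principal square roots. By (H1), for small $\delta$ the matrices $N$ lie in a compact set of matrices with spectrum in $\{\re>0\}$. Hence $\Sigma=\int_0^\infty e^{-sN^*}e^{-sN}ds$ is positive definite, $\Sigma N+N^*\Sigma=I$, and $\Sigma,\Sigma^{-1},\Sigma'$ are uniformly bounded.

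For a solution of $W'=\bA W$, let $z_\pm=u\pm\lambda^{-1/2}B^{-1/2}v$. The norm of $z=(z_+,z_-)$ is comparable to $\|W\|:=|u|+|v|/k$, and $z_\pm'=\pm kNz_\pm+O(|z|)$. So $e_\pm=z_\pm^*\Sigma z_\pm$ satisfy
\[
\pm e_\pm'\ge ck\,e_\pm-C(e_++e_-).
\]
For large $k$, both $e_+-e_-$ and $4e_+-e_-$ are therefore nondecreasing. This has two consequences.
\begin{itemize}
\item[(i)] If $u(0)=0$, then $e_+(0)=e_-(0)$. So $e_-\le e_+$ everywhere, and hence $e_+'\ge\frac c2ke_+$.
\item[(ii)] If $W\to0$ at infinity, then $4e_+\le e_-$ everywhere, and hence $e_-'\le-\frac c2ke_-$.
\end{itemize}
Only the zero solution satisfies both, so $D(\lambda)\ne0$.

Now consider $\cG(\cdot,y)w$ for a vector $w$. Let $p$ and $q$ be its left and right limits at $y$ in the coordinates $z$. Then $|q-p|\ls\|w\|$, while $p$ obeys (i) and $q$ obeys (ii). In the norm given by $\Sigma(y)$,
\[
|p_+|\le|q_+|+C\|w\|\le\tfrac12|q_-|+C\|w\|\le\tfrac12|p_-|+C\|w\|\le\tfrac12|p_+|+C\|w\|.
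\]
Thus $|p|+|q|\ls\|w\|$, and the differential inequalities in (i) and (ii) give $\|\cG(x,y)w\|\ls e^{-ck|x-y|}\|w\|$. Since $\|\bA w\|\ls k\|w\|$ and $\|(0,v)\|=|v|/k$, \eqref{high} follows from \eqref{der}.

Finally, assume (D). For small $\delta$, the compact set $\Omega\cap\{|\lambda|\le R_0\}$ lies in $\Lambda$ and contains no zero of $D$. On it \eqref{calG} gives $|\cG|\ls e^{-c|x-y|}$, and \eqref{der} applies again.
\end{proof}

\section{Pointwise Green function bounds}
By \eqref{high} and Schur's test, $\|(\lambda-L)^{-1}\|_{L^2\to L^2}\ls|\lambda|^{-1}$ for large $\lambda$ in the sector. So $L$, with domain $H^2\cap H^1_0$, generates an analytic semigroup, whose kernel is
\begin{equation}\label{ilt}
G(x,t;y)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}G_\lambda(x,y)\,d\lambda,\qquad\Gamma=\{\rho-\delta|\omega|+i\omega:\omega\in\R\},
\end{equation}
for any $\rho\ge2R_0$. We may differentiate under the integral for $x\ne y$. The jumps of \eqref{der} at $x=y$ are polynomials in $\lambda$, and so integrate to zero. Hence $G,G_x,G_y,G_{xy}$ are continuous for $x,y\ge0$ and $t>0$. Also $G(0,t;y)=G_y(0,t;y)=0$.

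Write $m=\alpha+\gamma$. On $\Gamma$, $|\lambda|$ is comparable to $\rho+|\omega|$, so \eqref{high} gives
\[
|\partial_x^\gamma\partial_y^\alpha G|\ls e^{\rho t-c\sqrt\rho|x-y|}\int_\R|\omega|^{-1/2}(\rho+|\omega|)^{m/2}e^{-\delta|\omega|t}d\omega\ls t^{-(m+1)/2}e^{2\rho t-c\sqrt\rho|x-y|}.
\]
Taking $\rho=2R_0+(c|x-y|/4t)^2$ we obtain, without using (D),
\begin{equation}\label{short}
|\partial_x^\gamma\partial_y^\alpha G(x,t;y)|\ls t^{-(m+1)/2}e^{Ct-c|x-y|^2/t}.
\end{equation}

Now assume (D). Take $r$ from Proposition \ref{p:low} and then $\delta$ from Proposition \ref{p:high}. Fix $\eps>0$ with
\[
\eps\le\delta r,\qquad C_0\eps\le\tfrac12,\qquad 3\eps\le c_0r^2,
\]
and let $\Gamma_0$ be the segment from $-\eps-ir$ to $-\eps+ir$.

\begin{lem}\label{l:contour}
If $F$ is analytic on $|\lambda|<2r$ and satisfies \eqref{F}, then for $t\ge1$
\[
\Big|\int_{\Gamma_0}e^{\lambda t}F\,d\lambda\Big|\ls e^{-\eps t/4}+1_{\tau\ge t/2}\,(t^{-1/2}+e^{-\eta x})^\gamma(t^{-1/2}+e^{-\eta y})^\alpha\,t^{-1/2}e^{-\eta d-\eps(t-\tau)^2/2\tau}.
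\]
\end{lem}

\begin{proof}
With $\sigma=\re\lambda$, the exponent to be controlled is
\[
\sigma t+\tau\varphi(\lambda)=\sigma(t-\tau)+C_0\tau\sigma^2-c_0\tau|\lambda|^2.
\]
If $\tau<t/2$, this is at most $-\eps t/4$ on $\Gamma_0$. If $\tau\ge t/2$, then $|t-\tau|\le\tau$. In that case move $\Gamma_0$ to the vertical segment $\sigma=\eps(\tau-t)/\tau\in[-\eps,\eps]$, joined to the endpoints of $\Gamma_0$ by horizontal segments. On the horizontal segments the exponent is at most $\tau(\eps+C_0\eps^2-c_0r^2)\le-\eps t/2$. On the vertical one it is at most
\[
-\eps(t-\tau)^2/2\tau-c_0t|\lambda|^2/2,
\]
and the integral of $|\lambda|^qe^{-c_0t|\lambda|^2/2}$ over any vertical line is $O(t^{-(q+1)/2})$ for $q=0,1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:green}]
\textbf{Case I: $t\le1$ or $|x-y|\ge Vt$.} For large $V$ and $M$, the right side of \eqref{short} is $O(t^{-m/2}K_{Mt}(x-y-a_1t))$.

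\textbf{Case II: $t\ge1$ and $|x-y|\le Vt$.} Here $e^{-ct}\ls t^{-1}K_{Mt}(x-y-a_1t)$ for $M$ large, so terms of size $e^{-ct}$ are admissible. Since $G_\lambda$ is analytic on $\Omega\cup\{|\lambda|<2r\}$, we may replace $\Gamma$ by $\Gamma_0$ together with the half-lines $\{-\eps|\omega|/r+i\omega:|\omega|\ge r\}\subset\Omega$. By \eqref{high} the half-lines contribute $O(e^{-\eps t})$, and so does the bounded term of Proposition \ref{p:low}.

Apply Lemma \ref{l:contour} to each remaining term. If $d\ge t$ or $\tau\ge2t$, the result is $O(e^{-ct})$. Otherwise
\[
\frac{(x-\kappa y-at)^2}{t}\le\frac{2d^2+2a^2(t-\tau)^2}{t}\ls d+\frac{(t-\tau)^2}{\tau},
\]
and the result is bounded by the right side of \eqref{Gbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}]
Under (D), the stated rate follows from $|G|\ls H$ and Young's inequality.

Conversely, assume stability. A zero $\lambda\ne0$ of $D$ with $\re\lambda\ge0$ would give an exponentially localized eigenfunction $\phi$, and $e^{\lambda t}\phi$ does not decay. So there is no such zero, and $R$ is meromorphic near $0$. For $g\in C_c^\infty(0,\infty)$, the Laplace transform of $e^{tL}g$ equals $\int G_\lambda g\,dy$ for large $\lambda>0$, and hence for all $\lambda>0$ by analyticity. Since $e^{tL}g\to0$, it follows that $\lambda\int G_\lambda g\,dy\to0$ in $L^p$ as $\lambda\downarrow0$.

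Suppose $R$ has a pole at $0$, with leading coefficient $R_*\ne0$. The leading coefficient of $\cG$ is then $Z=\Phi(x)R_*\Phi(y)^{-1}$, taken at $\lambda=0$, and the limit just found forces $Z_{12}\equiv0$. Now $Z_x=\bA Z$ gives $Z_{22}\equiv0$, and then $Z_y=-Z\bA$ gives $Z_{11}\equiv Z_{21}\equiv0$. This contradicts $R_*\ne0$. So $R$ is analytic at $0$, and \eqref{R} gives $\bB P(0)=\mathcal D\,(\Pi_s+R)$ there. The left side is onto $\CC^n$, hence $D(0)\ne0$.
\end{proof}

\section{Nonlinear analysis}\label{s:nonlin}
Let $B$ be constant and assume (D). The perturbation $u=\tilde u-\bar u$ should satisfy
\begin{equation}\label{pert}
u_t-Lu=Q(u)_x,\qquad Q(u)=-\big(f(\bar u+u)-f(\bar u)-df(\bar u)u\big),
\end{equation}
with data $g$ and $h$. The corresponding integral equation is
\begin{equation}\label{duhamel}
u(x,t)=\int_0^\infty\! G(x,t;y)g(y)\,dy+\int_0^t\! G_y(x,t-s;0)Bh(s)\,ds-\int_0^t\!\!\int_0^\infty\! G_y(x,t-s;y)Q(u)\,dy\,ds.
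\end{equation}
Since $G_y(0,t;0)=0$, we have
\begin{equation}\label{poisson}
|G_y(x,t;0)|\ls xt^{-3/2}e^{-cx^2/t},\qquad t\le1.
\end{equation}
For $x\ge\sqrt t$ this is the bound \eqref{short} on $G_y$. For $x\le\sqrt t$ it follows by integrating the bound on $G_{xy}$ from $0$ to $x$.

\begin{lem}[Integral formulation]\label{l:integral}
Let $g,h$ be as in Theorem \ref{t:nonlin}, and let $u$ be a solution of \eqref{duhamel} that is bounded with values in $L^2\cap L^\infty$. Then $u$ solves \eqref{pert} classically for $x,t>0$. It is continuous up to $x=0$ for $t>0$, with $u(0,t)=h(t)$, and $u(t)\to g$ in $L^2$ as $t\to0$. No other bounded function has these properties.
\end{lem}

The routine proof is in the Appendix. To solve \eqref{duhamel}, write $T=1+t$ and $S=1+s$, fix $M$ as in Theorem \ref{t:green}, and define
\begin{gather*}
\ell(x,t)=\sqrt T+(x-a_nt)^+\qquad(x\in\R),\\
\vartheta=\sum_{a_j>0}K_{8MT}(x-a_jt),\qquad
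\psi=\ell^{-1}\sum_{j=1}^n(\sqrt T+|x-a_jt|)^{-1/2},\qquad\Theta=\vartheta+\psi.
\end{gather*}
For $x\ge0$ and every $j$ we have
\begin{equation}\label{ell}
\ell\le\sqrt T+|x-a_jt|\ls T+x\ls\ell^2,
\end{equation}
and therefore
\begin{equation}\label{psi}
(T+x)^{-3/2}\ls(\sqrt T+|x-a_jt|)^{-3/2}\le\psi\ls\ell^{-3/2}.
\end{equation}
Negative speeds are harmless, because for fixed $b<0$
\begin{equation}\label{neg}
|x-bt|\gtrsim x+t\gtrsim|x-a_nt|\qquad(x\ge0).
\end{equation}
It is enough to bound $u$ by $\Theta$, since for $M_0\ge16M$
\begin{equation}\label{compare}
\Theta\ls\theta+\psi_1+\psi_2\qquad(x\ge0,\ t>0).
\end{equation}
Indeed, if $x>a_nt$ then $\psi\ls\ell^{-3/2}\ls\psi_2$. If $x\le a_nt$ then $\ell^{-1}\ls(1+x+t)^{-1/2}$, and $\psi\ls\psi_1$ by \eqref{neg}. Finally, $\vartheta\ls\theta$ for $t\ge1$, and $\vartheta\ls(T+x)^{-3/2}\ls\psi$ for $t\le1$.

We use two exact integrals, valid for $q>0$, $a\ne0$ and $z\in\R$:
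\begin{gather}
\int_0^t\frac{ds}{(t-s)^{1/2}(s+q)^{3/2}}=\frac{2\sqrt t}{(t+q)\sqrt q}\le\frac2{\sqrt{q(t+q)}},\label{elem}\\
\int_0^\infty K_{M\tau}(z-a\tau)\,d\tau=\frac1{|a|}e^{-2(|az|-az)/M}\le\frac1{|a|}.\label{potential}
\end{gather}
The first has the antiderivative $-2(t+q)^{-1}\sqrt{(t-s)/(s+q)}$. The second is the classical Laplace transform of the heat kernel.

The next lemma covers the initial data, the boundary data, and the sources near the wall.

\begin{lem}[Linear estimate]\label{l:data}
Let $\nu$ be either $dy\,\delta_0(ds)$, or $\nu_0(dy)\,ds$ with $\nu_0$ a finite measure. Then for $x\ge0$
\[
\iint_{y\ge0,\ 0\le s<t}H(x,t-s;y)\,(1+y+s)^{-3/2}\,d\nu\ls\Theta(x,t).
\]
\end{lem}

\begin{proof}
Fix a ray $(a,\kappa)$, and put $z=x-at$ and $w=\kappa y-as$. Its contribution is
\[
I_M=\iint K_{M(t-s)}(z-w)(1+y+s)^{-3/2}d\nu.
\]
For any fixed $M$ we have
\[
\iint K_{M(t-s)}(z-w)\,d\nu\ls1,\qquad I_M\ls T^{-1/2}.
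\]
For the first measure these are clear. For the second they follow from \eqref{potential}, and from \eqref{elem} with $q=1$.

If $|z|\le\sqrt T$, this gives $I_M\ls K_{8MT}(z)$. Let $|z|>\sqrt T$. Where $|w|\ge|z|/2$, the weight is $O(|z|^{-3/2})$, because $|w|\ls y+s$. Elsewhere $K_{M(t-s)}(z-w)\le\sqrt2e^{-z^2/8MT}K_{2M(t-s)}(z-w)$, and we use the bound on $I_{2M}$. In all cases
\[
I_M\ls K_{8MT}(z)+(\sqrt T+|z|)^{-3/2}.
\]
The second term is at most $\psi$, by \eqref{psi}. The first is at most $\vartheta$ if $a>0$. If $a<0$, it is $O(e^{-c(x+t)})=O(\psi)$ by \eqref{neg} and \eqref{psi}.
\end{proof}

For fixed $t$, let $\rho_b(\xi)=\ell(\xi,t)^{-1}|\xi-bt|^{-1/2}$ for $\xi\in\R$.

\begin{lem}[Smoothing]\label{l:smooth}
Fix $\beta>0$, and let $b$ be one of the $a_j$ or a fixed negative number. Then $(K_{\beta T}*\rho_b)(x)\ls\psi(x,t)$ for $x\ge0$.
\end{lem}

\begin{proof}
Write $\xi=x+\sqrt Tw$ and $\xi-bt=\sqrt T(w-w_0)$. By the triangle inequality,
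\[
\frac{\ell(x,t)}{\ell(\xi,t)}\le1+|w|,\qquad\frac{\sqrt T+|x-bt|}{|\xi-bt|}\le1+\frac{1+|w|}{|w-w_0|}.
\]
The integral $\int K_\beta(w)(1+|w|)^{3/2}(1+|w-w_0|^{-1/2})\,dw$ is bounded uniformly in $w_0$. Hence $(K_{\beta T}*\rho_b)(x)\ls\ell(x,t)^{-1}(\sqrt T+|x-bt|)^{-1/2}$. If $b<0$, apply \eqref{neg}.
\end{proof}

\begin{lem}[Nonlinear estimate]\label{l:nonlin}
For $x\ge0$,
\[
\int_0^t\!\!\int_0^\infty|G_y(x,t-s;y)|\,\Theta(y,s)^2\,dy\,ds\ls\Theta(x,t).
\]
\end{lem}

\begin{proof}
By \eqref{Gbound}, $|G_y|\ls((t-s)^{-1/2}+e^{-\eta y})H$. By \eqref{psi},
\[
\Theta(y,s)^2\ls S^{-1/2}\vartheta(y,s)+\ell(y,s)^{-3}.
\]

\emph{Sources near the wall.} We have $\ell(y,s)^{-3}\ls(1+y+s)^{-3/2}$ by \eqref{ell}. Also $e^{-\eta y/2}\vartheta(y,s)\ls e^{-c(y+s)}$, as one sees by comparing $y$ with $a_js/2$ in each term. So the part containing $e^{-\eta y}$ is covered by Lemma \ref{l:data}, with $\nu_0=e^{-\eta y/2}dy$.

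It remains to estimate, for each ray $(a,\kappa)$,
\[
J[F]=\int_0^t(t-s)^{-1/2}\int_0^\infty K_{M(t-s)}\big(x-\kappa y-a(t-s)\big)F(y,s)\,dy\,ds
\]
for the two types of source $F$.

\emph{Gaussian source:} $F=S^{-1/2}K_{8MS}(y-a_is)$ with $a_i>0$. Put $b=\kappa a_i$ and $\xi(s)=a(t-s)+bs$. Extending the $y$-integral to $\R$ and using the semigroup property,
\[
J[F]\le\int_0^t\frac{K_{M(t-s)+8\kappa^2MS}(x-\xi(s))}{(t-s)^{1/2}S^{1/2}}\,ds
\ls\int_0^t\frac{K_{\beta T}(x-\xi(s))}{(t-s)^{1/2}S^{1/2}}\,ds,\qquad\beta=8M\max(1,\kappa^2).
\]
If $b=a$, the ray is direct and $a=a_i$, since $b<0<a$ for a reflected ray. Then $J[F]\ls K_{8MT}(x-a_it)\le\vartheta$.

If $b\ne a$, use $\xi=\xi(s)$ as the variable of integration. We have $s=|\xi-at|/|a-b|$ and $t-s=|\xi-bt|/|a-b|$. Also $\xi\le a_nt$, so $\ell(\xi,t)=\sqrt T$. Because $(t-s)+S=T$,
\[
(t-s)^{-1/2}S^{-1/2}\ls T^{-1/2}\big(s^{-1/2}+(t-s)^{-1/2}\big)\ls\rho_a(\xi)+\rho_b(\xi).
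\]
Thus $J[F]\ls K_{\beta T}*(\rho_a+\rho_b)\ls\psi$ by Lemma \ref{l:smooth}.

\emph{Algebraic source:} $F=\ell(y,s)^{-3}$. In place of $y$ use the arrival point $\xi=\kappa y+a(t-s)$, and set
\[
q(\xi)=1+|\xi-at|+\big((\xi-a_nt)^+\big)^2,\qquad F_s(\xi)=(s+q(\xi))^{-3/2}.
\]
By \eqref{ell}, $S+|\xi-at|\ls S+y\ls\ell(y,s)^2$. Moreover $(\xi-a_nt)^+\le(y-a_ns)^+\le\ell(y,s)$: for a direct ray this holds because $a\le a_n$, and for a reflected ray the left side is zero. Hence $F(y,s)\ls F_s(\xi)$.

If $|\xi'-\xi|\le\sqrt S$, then $q(\xi')\le2q(\xi)+3S$, so $F_s(\xi')\gtrsim F_s(\xi)$. It follows that $F_s\ls K_{MS}*F_s$, and therefore
\[
K_{M(t-s)}*F_s\ls K_{MT}*F_s.
\]
The kernel on the right does not depend on $s$. By \eqref{elem} and Lemma \ref{l:smooth},
\[
J[F]\ls K_{MT}*\int_0^t\frac{ds}{(t-s)^{1/2}(s+q)^{3/2}}\le K_{MT}*\frac2{\sqrt{q(t+q)}}\ls K_{MT}*\rho_a\ls\psi,
\]
where we used $q(\xi)\ge|\xi-at|$ and $t+q(\xi)\ge\ell(\xi,t)^2/2$.
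\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonlin}]
Work in the Banach space of measurable functions with $\|u\|_\Theta=\sup|u|/\Theta<\infty$, and let $\mathcal Tu$ be the right side of \eqref{duhamel}.

The term containing $g$ is $O(E_0\Theta)$ by Lemma \ref{l:data}. So is the part $t-s\ge1$ of the term containing $h$, by the same lemma with $\nu_0=\delta_0$. By \eqref{poisson} and \eqref{psi}, the part $t-s\le1$ is at most
\[
CE_0T^{-3/2}\int_0^1x\tau^{-3/2}e^{-cx^2/\tau}d\tau\ls E_0T^{-3/2}e^{-cx^2/2}\ls E_0\psi .
\]
Thus $\|\mathcal T0\|_\Theta\le C_1E_0$. For small $u,v$ we have $|Q(u)-Q(v)|\ls(|u|+|v|)|u-v|$, so Lemma \ref{l:nonlin} gives
\[
\|\mathcal Tu-\mathcal Tv\|_\Theta\le C_2(\|u\|_\Theta+\|v\|_\Theta)\|u-v\|_\Theta.
\]
For small $E_0$, $\mathcal T$ is therefore a contraction of the ball $\|u\|_\Theta\le2C_1E_0$. Its fixed point is the required solution by Lemma \ref{l:integral}, and \eqref{ptwise} follows from \eqref{compare}. The $L^p$ rates follow because $\theta+\psi_1+\psi_2$ is $O(1)$ in $L^1$ and $O(T^{-1/2})$ in $L^\infty$.
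\end{proof}

\appendix
\section{Smoothness of solutions}
\begin{proof}[Proof of Lemma \ref{l:integral}]
Denote the three terms of \eqref{duhamel} by $u_1,u_2,u_3$. The first is $e^{tL}g$ with $g\in L^2$. It solves \eqref{lin} and tends to $g$ in $L^2$.

\textbf{Source term.} If $Q(u)$ is replaced by a function $F\in C_c^\infty$, an integration by parts and Duhamel's formula show that $(\partial_t-L)u_3=F_x$. We have $|G_y|\ls(1+t^{-1/2})H$, so by bounded almost-everywhere approximation the same holds for $F=Q(u)$, in the sense of distributions. The same bound shows that $u_3$ is continuous and tends to $0$ in $L^2$ as $t\to0$. It vanishes at $x=0$ because $G_y$ does.

\textbf{Boundary term.} Put $E(x,t)=G_y(x,t;0)B$. By \eqref{der}, $\partial_yG_\lambda B=\cG_{11}$. By \eqref{R} and \eqref{calG}, $\cG_{11}(x,0)$ solves $(L-\lambda)w=0$ for $x>0$ and tends to $I$ as $x\to0$. So $E_t=LE$ for $x>0$. In view of \eqref{poisson}, $u_2$ solves the same equation and tends to $0$ in $L^2$ as $t\to0$.

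For a fixed large $\lambda>0$, \eqref{ilt} and Cauchy's formula give
\[
\int_0^\infty e^{-\lambda t}E(x,t)\,dt=\cG_{11}(x,0)\to I\qquad(x\to0).
\]
Moreover $\int_0^1|E|\,dt\ls1$ by \eqref{poisson}. For each $t_0>0$ we have $|E|\ls x$ on $t\ge t_0$, by the bound \eqref{Gbound} on $G_{xy}$. Thus $E(x,\cdot)$ is an approximate identity as $x\to0$, and $u_2(x,t)\to h(t)$ locally uniformly in $t>0$.

\textbf{Interior regularity.} We now know that $u$ is a bounded distributional solution of $u_t-Bu_{xx}=F_x$, with $F=f(\bar u)-f(\bar u+u)$. For constant $B$ satisfying (H1), the standard interior estimates \cite{Fr} give the following, locally and in parabolic H\"older classes. If $F$ is bounded, then $u$ is H\"older. If $F$ is H\"older, so is $u_x$. If $F_x$ is H\"older, so are $u_t$ and $u_{xx}$. Applying these in turn shows that $u$ is classical.

\textbf{Uniqueness.} The difference $w$ of two bounded solutions satisfies $w_t-Bw_{xx}=F_x$ with $|F|\ls|w|$, and has zero data. Extend $w$ oddly and $F$ evenly in $x$. Since $w$ is continuous and vanishes at $x=0$, the equation then holds on the whole line in the sense of distributions. The kernel of $e^{tB\partial_x^2}\partial_x$ has $L^1$ norm $Ct^{-1/2}$, so
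\[
|w(t)|_{L^\infty}\ls\int_0^t(t-s)^{-1/2}|w(s)|_{L^\infty}\,ds.
\]
Hence $w=0$.
\end{proof}

\end{document}
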